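\documentclass[prx,reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\km}{\kappa_\mathrm{max}}

\begin{document}

\title{Minimum total duration of dispersive qubit measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transmon was recently measured with low leakage in a total duration of 97~ns, including the depletion of the readout photons. Here, we find the shortest total duration compatible with a given signal-to-noise ratio (SNR) and given peak photon numbers, optimized over all coherent drives and all passive linear readout circuits, including time-dependent ones. The minimum has a closed form. It is 49.9~ns for the dispersive shift, quantum efficiency, SNR, and peak photon numbers of that experiment. A single resonator with a switchable decay rate approaches the minimum, taking at most 55.4~ns when its linewidth is limited to 200~MHz. For the unmodified device, we construct a pulse that reaches the same SNR within the same photon numbers and empties both the readout and filter resonators in 71.6~ns, or in 78.8~ns with a bounded drive. Finally, we show that fixed filters obey a Bode--Fano sum rule. As a result, the best SNR per photon at total duration $T$ falls short of its steady-state optimum by a fraction $\exp(-\sqrt{8\chi T})$, up to a polynomial factor, where $\chi$ is the dispersive shift. All results are derived analytically within the linear input--output model and have not been tested experimentally.
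\end{abstract}

\maketitle

\section{Introduction}
Each round of quantum error correction contains a measurement, and the data qubits accumulate errors for as long as it lasts~\cite{fowler}. In superconducting processors, this step occupies much of the cycle~\cite{google}. The relevant time extends beyond the acquisition of the signal, because gates on the measured qubit must wait until the readout photons have left.

In dispersive readout~\cite{blais}, a stronger drive shortens the acquisition but eventually causes measurement-induced state transitions~\cite{sank,dumas}. The peak photon number is therefore limited. Spring \emph{et al.}~\cite{spring} combined a large dispersive shift with a rapidly decaying readout--filter circuit and obtained an SNR of 8.35 with a total duration of 97(1)~ns, using at most about ten photons. The assignment error was 0.17\% and the leakage probability was $2.7\times10^{-5}$. Their design rests on the steady-state optimum for the SNR per photon, which was known for a bare resonator~\cite{gambetta} and which they evaluated for a resonator with one filter.

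Several techniques can shorten the transients. Shaped pulses deplete the resonator actively~\cite{mcclure,jerger,lin}, and exact depletion is possible in multimode circuits~\cite{motzoi,yin22}. Optimal control has been applied to particular circuits~\cite{zhou,gautier}, and tunable couplers allow the field to be held and then released~\cite{sete,yin13,peronnin}. Bounds valid for every passive circuit have been derived for the steady-state contrast per incident photon~\cite{nadarloo}. These works do not determine how short a complete measurement can be at a fixed photon number in the resonator.

In this work, we determine that minimum exactly for passive linear circuits and give a protocol that approaches it. For the parameters of Ref.~\cite{spring}, the minimum is about half of the demonstrated duration. We then show that a substantial part of the gain is available on the same device by changing only the pulse. Lastly, we extend the steady-state optimum for the SNR per photon to finite durations and to fixed filters of any order. Table~\ref{tab:summary} summarizes the durations.

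\begin{table}[b]
\caption{\label{tab:summary}Total duration for $\SNR\ge8.35$ with the parameters of Eq.~\eqref{eq:params}. The first entry is measured. The others are derived in this work and leave no residual photons.}
\begin{ruledtabular}
\begin{tabular}{lc}
Protocol & $T$ (ns)\\
\colrule
Passive depletion~\cite{spring} & 97(1)\\
Same device, shaped pulse, bounded drive & 78.8\\
Same device, shaped pulse, impulsive drive & 71.6\\
Switched decay rate, $\km/2\pi=88$~MHz & 59.6\\
Switched decay rate, $\km/2\pi=200$~MHz & 55.4\\
Minimum over all passive linear circuits & 49.9\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Model}
We consider a circuit of finitely many linear modes, one of which is the readout mode, specified by a unit vector $e$. The qubit state $q=0,1$ shifts the frequency of this mode by $(-1)^q\chi$, where we take $\chi>0$. The coherent amplitudes obey the input--output equations~\cite{gardiner}
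\begin{align}
\dot a^q&=-\left[A(t)+(-1)^q i\chi\,ee^\dagger\right]a^q+b(t),\label{eq:model}\\
A&=iH+L^\dagger L/2,\qquad s_\mathrm{out}^q=s_\mathrm{in}-La^q .\nonumber
\end{align}
The Hermitian matrix $H(t)$ contains the detunings and couplings, and $L(t)$ couples the modes to the output ports. Both are arbitrary and piecewise continuous. We call the circuit \emph{fixed} if they are constant. The drive $b(t)$ may act on any mode and may contain impulses, understood as limits of short pulses. The readout field is $r^q=e^\dagger a^q$, and we limit the photon numbers by
\begin{equation}
|r^0(t)|^2\le n_0,\qquad |r^1(t)|^2\le n_1 ,\label{eq:caps}
\end{equation}
with $n_0\le n_1$ without loss of generality.

We say that a measurement has total duration $T$ if all modes are empty for $t\le0$ and for $t\ge T$, for both qubit states. This is stricter than the criterion of Ref.~\cite{spring}, which tolerates residual photons that cause a $\pi$-pulse error of $10^{-4}$. With $\delta\equiv a^0-a^1$ and quantum efficiency $\eta$, the SNR is~\cite{bultink,spring}
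\begin{equation}
\SNR^2=2\eta\int_0^T\|L\delta\|^2\,\dd t .\label{eq:snr}
\end{equation}
Equation~\eqref{eq:snr} counts every port, including any that models internal loss, so it can only overestimate the detected signal. All protocols constructed below use a single output port.

The central quantity is the squared separation of the two field states, counting both the stored and the emitted field,
\begin{equation}
D(t)\equiv\|\delta(t)\|^2+\int_0^t\|L\delta\|^2\,\dd t' .
\end{equation}
Subtracting Eq.~\eqref{eq:model} for the two states gives $\dot\delta=-A\delta-i\chi(r^0+r^1)e$. Since $A+A^\dagger=L^\dagger L$, it follows that
\begin{equation}
\dot D=4\chi\,\mathrm{Im}\!\left(r^{0*}r^1\right).\label{eq:Ddot}
\end{equation}
This is twice the measurement-induced dephasing rate of Ref.~\cite{gambetta}. Neither $H$ nor $L$ appears in it. Hence every circuit satisfies
\begin{equation}
\SNR^2\le8\eta\chi\,\mathcal N,\qquad
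\mathcal N\equiv\int_0^T\frac{|r^0|^2+|r^1|^2}{2}\,\dd t ,\label{eq:dose}
\end{equation}
which reduces in the steady state to the optimum quoted in Ref.~\cite{spring}.

For numerical values we use the parameters of that experiment,
\begin{equation}
\begin{gathered}
\chi/2\pi=9.0~\mathrm{MHz},\qquad \eta=0.38,\\
n_0=8.2,\qquad n_1=10.1 .
\end{gathered}\label{eq:params}
\end{equation}
The measured $\SNR=8.35$ then corresponds to the target separation $D_*\equiv\SNR^2/2\eta=91.74$.

\section{Minimum measurement duration}
The right-hand side of Eq.~\eqref{eq:Ddot} is $8\chi$ times the signed area of the triangle with vertices $0$, $r^0$, and $r^1$. Two of its sides are limited by Eq.~\eqref{eq:caps}. The third side cannot exceed $\sqrt D$, because a passive circuit redistributes the separation without increasing it. These three limits determine the minimum duration.

Let $D_*\ge n_0+n_1$, and define $\psi_0\in[0,\pi/2)$ by $\cos\psi_0=\sqrt{n_0/n_1}$. In Appendix~\ref{app:limit}, we prove that the infimum of the total duration over all circuits and drives that satisfy Eq.~\eqref{eq:caps} and reach $\SNR^2=2\eta D_*$ is
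\begin{equation}
T_\mathrm{min}=\frac{\pi/2+\tan\psi_0-\psi_0}{2\chi}+\frac{D_*-n_0-n_1}{4\chi\sqrt{n_0n_1}} .\label{eq:Tmin}
\end{equation}
For $n_0=n_1=n$, this becomes
\begin{equation}
T_\mathrm{min}=\frac{\SNR^2}{8\eta\chi n}+\frac{\pi-2}{4\chi}.
\end{equation}
The first term is the steady-state acquisition time. The second is the entire unavoidable cost of the transients. The lower bound uses only the signal acquired up to time $T$, so it also holds when residual photons are tolerated.

The minimum is approached by a single resonator with a weakly coupled drive port and a switchable decay rate $0\le\kappa(t)\le\km$. The protocol uses three settings of the coupler. First, the coupler is closed, and the drive keeps the triangle as large as the limits allow until $r^0$ and $r^1$ are at a right angle. Second, the decay rate is set to
\begin{equation}
\kappa_*=\frac{4\chi\sqrt{n_0n_1}}{n_0+n_1},\label{eq:kstar}
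\end{equation}
which maintains the right angle while the signal is emitted. Third, the coupler is opened to $\km\ge\kappa_*$ and the drive removes the remaining field. Both states end exactly in the vacuum, with
\begin{equation}
T\le T_\mathrm{min}+\frac{2}{\km}\left(1+\ln\frac{\km}{\kappa_*}\right)+\frac{\kappa_*}{\km^2}.\label{eq:Tswitch}
\end{equation}

For Eq.~\eqref{eq:params}, the two terms of Eq.~\eqref{eq:Tmin} are 14.18~ns and 35.68~ns, so $T_\mathrm{min}=49.9$~ns. The holding rate is $\kappa_*/2\pi=17.9$~MHz. Equation~\eqref{eq:Tswitch} gives 59.6~ns for $\km/2\pi=88$~MHz, which is the filter linewidth in Ref.~\cite{spring}, and 55.4~ns for 200~MHz.

The first and third settings follow the idea of catch-disperse-release readout~\cite{sete,peronnin}. A closed resonator, however, stores a separation of at most $\sqrt{n_0}+\sqrt{n_1}$, which corresponds to $\SNR=5.3$ here. Its signal rate also falls once the angle between the fields exceeds $\pi/2$. The optimal protocol opens the coupler at that angle and keeps the maximum rate for as long as needed.

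\section{Fast measurement with a fixed filter}\label{sec:device}
We next consider the device of Ref.~\cite{spring} without modification, driven only through its feedline. The filter field $f^q$ and the readout field obey
\begin{align}
\dot f^q&=-(\kappa_\mathrm f/2+i\Delta_\mathrm{fd})f^q-iJr^q+\mathcal E,\nonumber\\
\dot r^q&=-i\Delta_\mathrm{rd}^q r^q-iJf^q .\label{eq:device}
\end{align}
The fitted values are $J/2\pi=24.4$~MHz and $\kappa_\mathrm f/2\pi=88$~MHz, with the filter at 10230~MHz and the readout resonator at 10233~MHz for $q=0$ and 10215~MHz for $q=1$. We work in the frame rotating at 10219.5~MHz and measure time in units of $(2\pi\times10~\mathrm{MHz})^{-1}=15.915$~ns. The characteristic polynomials $P_q(s)=(s+i\Delta_\mathrm{rd}^q)(s+\kappa_\mathrm f/2+i\Delta_\mathrm{fd})+J^2$ are then
\begin{align}
P_0(s)&=s^2+(4.4+2.4i)s+4.5361+5.94i,\nonumber\\
P_1(s)&=s^2+(4.4+0.6i)s+6.4261-1.98i .\label{eq:P}
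\end{align}

Following Motzoi \emph{et al.}~\cite{motzoi}, we generate the drive from a function $d(t)$ of finite duration. For any constant $\sigma$, Eq.~\eqref{eq:device} is solved by
\begin{equation}
\begin{gathered}
\mathcal E=\frac{i\sigma}{J}P_0(\partial_t)P_1(\partial_t)d,\qquad r^q=\sigma P_{1-q}(\partial_t)d,\\
f^q=\frac{i}{J}(\partial_t+i\Delta_\mathrm{rd}^q)r^q ,
\end{gathered}\label{eq:flat}
\end{equation}
and $f^0-f^1=-2\chi J\sigma d$. Both resonators are therefore empty wherever $d$ vanishes identically. The remaining task is to make $\int|d|^2\dd t$ large while respecting Eq.~\eqref{eq:caps} at every instant.

We choose $\sigma^2=0.18$ and take $d$ to be the piecewise-cubic function with the values and slopes in Table~\ref{tab:pulse}. It vanishes outside $[0,4.5]$. In Appendix~\ref{app:pulse}, we verify that
\begin{equation}
\begin{gathered}
|r^0(t)|^2<8.2,\qquad |r^1(t)|^2<10.1,\\
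\SNR=8.38,\qquad T=71.6~\mathrm{ns}.
\end{gathered}
\end{equation}
The drive for this pulse is impulsive at the knots. Convolving $d$ with a normalized triangular window of width $\tau\le0.45$ (7.2~ns) makes the drive bounded. It preserves the photon limits and the exact depletion, keeps the SNR above 8.35, and adds $\tau$ to the duration. For $\tau=0.45$, we obtain $T=78.8$~ns with $|\mathcal E|/2\pi\le1.54$~GHz.

\begin{table*}
\caption{\label{tab:pulse}Pulse for the device of Ref.~\cite{spring}. The function $d$ is the cubic Hermite interpolant of the values $d_j$ and slopes $\dot d_j$, which are exact as printed. The last three columns refer to the interval $[t_{j-1},t_j]$ and are rounded. The quantities $U_j$ and $V_j$ bound $|P_1d|^2$ and $|P_0d|^2$ on that interval. The photon limits require $U_j\le45.55$ and $V_j\le56.11$.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$j$&$t_j$&$d_j$&$\dot d_j$&$U_j$&$V_j$&$\int|d|^2\dd t$\\
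\colrule
0&0&0&0&&&\\
1&0.3&$0.18-0.01i$&$0.93-0.10i$&44.88&47.69&0.00226\\
2&0.6&$0.47-0.06i$&$0.92-0.19i$&45.53&54.82&0.03426\\
3&0.9&$0.704-0.124i$&$0.62-0.22i$&45.42&55.77&0.11001\\
4&1.5&$0.913-0.231i$&$0.15-0.125i$&45.44&56.06&0.43801\\
5&2.4&$0.948-0.278i$&0&45.48&56.10&0.86112\\
6&3.7&$0.948-0.278i$&0&44.13&54.52&1.26878\\
7&4.0&$0.68-0.225i$&$-1.58+0.42i$&42.02&55.28&0.24118\\
8&4.3&$0.156-0.065i$&$-1.73+0.72i$&44.20&50.58&0.06798\\
9&4.5&0&0&43.71&43.71&0.00106\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\section{SNR per photon at finite duration}
Some transition mechanisms depend on the integrated photon number $\mathcal N$ rather than on its peak. We therefore ask how closely a fixed circuit can approach Eq.~\eqref{eq:dose} within a total duration $T$.

Let $\rho\equiv r^0-r^1$ and $w\equiv-i\chi(r^0+r^1)$, and define
\begin{equation}
x=\frac{w+\chi\rho}{\sqrt{2\chi}},\qquad y=\frac{w-\chi\rho}{\sqrt{2\chi}},\qquad z=L\delta .
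\end{equation}
The equation for the difference field becomes
\begin{equation}
\dot\delta=-(A+\chi ee^\dagger)\delta+\sqrt{2\chi}\,e\,x,\qquad y=x-\sqrt{2\chi}\,\rho .\label{eq:port}
\end{equation}
The qubit thus acts as an additional port of linewidth $2\chi$ on the readout mode. A wave $x$ enters through it, a part $y$ is reflected, and the transmitted part $z$ is the measurement signal. Writing $\|\cdot\|_2$ for the $L^2$ norm in time, we have $\|x\|_2^2=\|y\|_2^2+\|z\|_2^2$ and $\|x\|_2^2+\|y\|_2^2=4\chi\mathcal N$. Therefore,
\begin{equation}
\frac{\SNR^2}{\mathcal N}=\frac{8\eta\chi}{1+2\epsilon},\qquad \epsilon\equiv\frac{\|y\|_2^2}{\|z\|_2^2}.\label{eq:eps}
\end{equation}

Maximizing the SNR per photon is then an impedance-matching problem. Let $\Gamma(\omega)$ be the reflection coefficient of the additional port. The resonant steady-state conditions $\kappa=2\chi$ and $\kappa_\mathrm f=2J^2/\chi$ of Ref.~\cite{spring} both state that $\Gamma(0)=0$. A finite pulse needs matching over a band, and every fixed circuit obeys
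\begin{equation}
\int_{-\infty}^{\infty}\ln\frac{1}{|\Gamma(\omega)|^2}\,\frac{\dd\omega}{2\pi}\le2\chi .\label{eq:sumrule}
\end{equation}
This is a Bode--Fano relation~\cite{fano} in which the dispersive shift sets the available bandwidth. Related limits have been derived for multiresonator memories~\cite{churilov}.

Let $\epsilon_\mathrm{min}(T)$ be the infimum of $\epsilon$ over all fixed circuits and all measurements of total duration $T$. In Appendix~\ref{app:fixed}, we prove that
\begin{equation}
e^{-\sqrt{8\chi T}}\le\epsilon_\mathrm{min}(T)\le C(\chi T)^4e^{-\sqrt{8\chi T}},\label{eq:law}
\end{equation}
where $C$ is an absolute constant. The lower bound holds for all $T$. The upper bound holds for $\chi T\ge31$ and uses a reciprocal circuit with at most $4\chi T/\pi^2$ modes, one output port, and direct drives on its modes.

For comparison, a bare resonator with detuning $\Delta$ has $\sqrt{2\chi}\,y=\dot\rho+(\kappa/2-\chi+i\Delta)\rho$. Wirtinger's inequality then gives $\epsilon\ge[\pi^2/T^2+(\kappa/2-\chi)^2]/(2\chi\kappa)$, which is at least of order $(\chi T)^{-2}$. Higher-order filters replace this power law by a stretched exponential, and no fixed filter improves on the constant $\sqrt8$ in the exponent.

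\section{Discussion}
The durations in Table~\ref{tab:summary} are compared at equal SNR. In Ref.~\cite{spring}, the assignment error is dominated by relaxation, estimated as $t_\mathrm{int}/4T_1=0.14\%$ for an integration time $t_\mathrm{int}=72$~ns and $T_1=12.7~\mu$s. The same estimate gives 0.11\% for the 55.4-ns protocol. At $\SNR=6.5$, that protocol lasts 37.8~ns, and the estimated relaxation and Gaussian-overlap errors sum to 0.13\%. These two figures are estimates and assume that $T_1$ is unchanged.

The faster protocols have practical costs. The drive bound in Sec.~\ref{sec:device} is more than ten times the amplitude $\mathcal E_0/2\pi=82.7$~MHz used in the experiment. The switched protocol needs a fast coupler that retains Purcell protection. Exact depletion assumes a linear resonator, and Kerr corrections would have to be compensated, as in Ref.~\cite{jerger}. Shots in which the qubit changes state are not depleted exactly, and their photons must decay passively. We keep the peak photon numbers at their experimental values, but this does not prove that the leakage is unchanged, since leakage also depends on the photon-number trajectory.

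Two optimization questions remain open. We have not determined the exact minimum for the unmodified device, which lies between 49.9 and 71.6~ns. In addition, Eq.~\eqref{eq:law} is sharp only in its exponent and is mainly informative for $\chi T\gg1$.

Equation~\eqref{eq:Tmin} also shows what a further speedup requires. At fixed $\chi$, $\eta$, SNR, and photon numbers, no choice of passive linear circuit or coherent pulse can go below it. One must leave the model, for example with squeezed light, gain inside the circuit, a nonlinear response, or a different qubit--resonator coupling~\cite{sete,didier,yu,delser}.

\section{Conclusions}
We derive the exact minimum total duration of dispersive measurement with a passive linear circuit at limited photon number, together with a protocol that approaches it. For the parameters of the 97-ns measurement of Ref.~\cite{spring}, the minimum is 49.9~ns, and a coupler limited to 200~MHz reaches 55.4~ns. Pulse shaping alone reduces the duration on the existing device to 71.6~ns, or to 78.8~ns with a bounded drive. For fixed filters, a sum rule determines the exponent with which the SNR per photon approaches its steady-state optimum.

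\appendix

\section{Derivation of the minimum duration}\label{app:limit}
In this appendix, we first prove that $T\ge T_\mathrm{min}$ for every circuit. We then construct the protocol that satisfies Eq.~\eqref{eq:Tswitch}. Taking $\km\to\infty$ establishes Eq.~\eqref{eq:Tmin}.

\subsection{Lower bound}
Define $c_0=\sqrt{n_1-n_0}$, $c_*=\sqrt{n_0+n_1}$, and
\begin{equation}
F(c)=\begin{cases}
\sqrt{n_0}\,c,&c\le c_0,\\
\sqrt{n_0n_1}\sin\psi,&c_0\le c\le c_*,\\
\sqrt{n_0n_1},&c\ge c_*,
\end{cases}
\end{equation}
where $c^2=n_0+n_1-2\sqrt{n_0n_1}\cos\psi$. As $c$ runs from $c_0$ to $c_*$, the angle $\psi$ runs from $\psi_0$ to $\pi/2$. The function $F$ is continuous and nondecreasing.

We claim that $|\mathrm{Im}(r^{0*}r^1)|\le F(c)$ for $c=|r^0-r^1|$. The left side is twice the area of a triangle, so it is at most the product of any two sides. This proves the first and third cases. In the second case, take the segment from $r^1$ to $r^0$ as the base. The origin lies in the disks of radii $\sqrt{n_0}$ and $\sqrt{n_1}$ centered on its ends. Since $c^2\ge n_1-n_0$, the two circles cross at a point whose projection lies on the base. Moving the projection in either direction increases its distance from one of the centers and lowers the allowed height. The height is therefore largest at the crossing point, where twice the area is $\sqrt{n_0n_1}\sin\psi$.

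Since $|r^0-r^1|\le\|\delta\|\le\sqrt D$, Eq.~\eqref{eq:Ddot} gives $\dot D\le4\chi F(\sqrt D)$. Equation~\eqref{eq:snr} requires $D(T)\ge D_*$. Integrating from the last time at which $D=0$, we find
\begin{equation}
T\ge\int_0^{D_*}\frac{\dd D}{4\chi F(\sqrt D)} .\label{eq:integral}
\end{equation}
The range $D\le c_0^2$ contributes $c_0/(2\chi\sqrt{n_0})=\tan\psi_0/(2\chi)$. In the next range, $\dd D=2\sqrt{n_0n_1}\sin\psi\,\dd\psi$, and the contribution is $(\pi/2-\psi_0)/(2\chi)$. The remaining range contributes $(D_*-c_*^2)/(4\chi\sqrt{n_0n_1})$. The sum is $T_\mathrm{min}$.

\subsection{Switched protocol}
Consider one mode in the frame of its mean frequency. The mean field $\bar r=(r^0+r^1)/2$ follows any prescribed trajectory under the drive $b=\dot{\bar r}+\kappa\bar r/2+i\chi\rho/2$. The difference obeys $\dot\rho=-\kappa\rho/2-2i\chi\bar r$. Writing $\rho=ce^{i\vartheta}$ and $\bar r=(u+ih)e^{i\vartheta}$, we obtain
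\begin{equation}
\dot c=2\chi h-\frac{\kappa c}{2},\qquad \dot\vartheta=-\frac{2\chi u}{c},\qquad \dot D=4\chi ch ,
\end{equation}
with $|r^{0}|^2=(u+c/2)^2+h^2$ and $|r^{1}|^2=(u-c/2)^2+h^2$. We choose $u$, $h$, and $\kappa$ in four stages. The ratio $u/c$ is bounded in each of them.

(i) Set $\kappa=0$ and $h=F(c)/c$. Take $u=-c/2$ for $c\le c_0$ and $u=-c_0^2/(2c)$ afterwards. These are the maximal triangles found above, so Eq.~\eqref{eq:caps} holds. Since $D=c^2$, the inequality for $\dot D$ is saturated. Continue until $c=c_*$, and denote the final values by $u_*$ and $h_*=\sqrt{n_0n_1}/c_*$.

(ii) Keep $u=u_*$ and $h=h_*$, and set $\kappa=\kappa_*=4\chi h_*/c_*$. Then $c$ is constant and $\dot D=4\chi\sqrt{n_0n_1}$. Continue until $D=D_*+c_1^2$, where $c_1\equiv c_*\kappa_*/\km$. Stages (i) and (ii) together last $T_\mathrm{min}+\kappa_*/\km^2$.

(iii) Set $\kappa=\km$, $h=0$, and $u=u_*c/c_*$. Then $D$ is constant, and $c$ decays to $c_1$ in a time $(2/\km)\ln(\km/\kappa_*)$.

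(iv) Keep $\kappa=\km$ and $u=u_*c/c_*$, and set $h=-h_*$. Then $\dot c\le-2\chi h_*$, so $c$ reaches zero within $c_1/(2\chi h_*)=2/\km$. At that instant, set $\bar r=0$.

In the last two stages, $|u\pm c/2|$ and $|h|$ do not exceed their values in stage (ii), so Eq.~\eqref{eq:caps} still holds. In stage (iv), $D$ falls by at most $c_1^2$, because the emitted part of $D$ cannot decrease. At the end, the resonator is empty and the emitted separation is at least $D_*$. Adding the four durations gives Eq.~\eqref{eq:Tswitch}.

Jumps of $(u,h)$ correspond to drive impulses. The allowed set of $(u,h)$ at fixed $c$ is convex, so each jump can be replaced by a short ramp within that set. This makes the drive bounded and changes the duration by an arbitrarily small amount.

\section{Verification of the pulse}\label{app:pulse}
In this appendix, we bound the photon numbers at all times and evaluate the SNR for the pulse in Table~\ref{tab:pulse}. Only finite arithmetic is needed.

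\subsection{Photon numbers and SNR}
On an interval $[t_{j-1},t_j]$ of length $\ell$, we expand $d$ in the cubic Bernstein basis $\binom3k\theta^k(1-\theta)^{3-k}$, with $\theta=(t-t_{j-1})/\ell$ and $k=0,\dots,3$~\cite{farouki}. The coefficients are
\begin{equation}
v=\left(d_{j-1},\ d_{j-1}+\tfrac{\ell}{3}\dot d_{j-1},\ d_j-\tfrac{\ell}{3}\dot d_j,\ d_j\right).
\end{equation}
Differentiation acts on the coefficients as
\begin{equation}
(\mathsf Dv)_k=\frac{k(v_k-v_{k-1})+(3-k)(v_{k+1}-v_k)}{\ell}.
\end{equation}
The basis functions are nonnegative and sum to one. Hence, throughout the interval,
\begin{align}
|P_1d|^2&\le U_j\equiv\max_k\left|[P_1(\mathsf D)v]_k\right|^2,\nonumber\\
|P_0d|^2&\le V_j\equiv\max_k\left|[P_0(\mathsf D)v]_k\right|^2 .
\end{align}
Since $d$ and $\dot d$ are continuous everywhere, $P_qd$ contains no impulses at the knots.

As an example, $U_2$ is attained at $k=2$, where
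\begin{gather*}
v_2=0.378-0.041i,\qquad(\mathsf Dv)_2=1.00667-0.20333i,\\
(\mathsf D^2v)_2=-0.31111-0.15556i .
\end{gather*}
Equation~\eqref{eq:P} gives $[P_1(\mathsf D)v]_2=6.5881-1.4581i$, whose squared modulus is 45.53. The other entries of Table~\ref{tab:pulse} follow in the same way. All satisfy $U_j<45.54$ and $V_j<56.11$. Multiplying by $\sigma^2=0.18$ gives $|r^0|^2<8.2$ and $|r^1|^2<10.1$.

The integral of $|d|^2$ over the interval is
\begin{equation}
\frac{\ell}{140}\,v^\dagger\begin{pmatrix}20&10&4&1\\10&12&9&4\\4&9&12&10\\1&4&10&20\end{pmatrix}v .
\end{equation}
Summing the last column of the table gives $\|d\|_2^2>3.0246$. With $\kappa_\mathrm f=8.8$ and $2\chi J=4.392$,
\begin{equation}
\SNR^2=2\eta\kappa_\mathrm f(2\chi J\sigma)^2\|d\|_2^2=23.2217\,\|d\|_2^2 ,\label{eq:snrd}
\end{equation}
which yields $\SNR=8.38$.

\subsection{Bounded drive}
Let $\varphi\ge0$ be the symmetric triangular window on $[0,\tau]$ with unit area. Replacing $d$ by $\varphi*d$ replaces each $r^q$ by the average $\varphi*r^q$, so the photon limits are preserved. All fields now vanish outside $[0,4.5+\tau]$.

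The window has variance $\tau^2/24$, so its Fourier transform satisfies $|\hat\varphi(\omega)|^2\ge1-\omega^2\tau^2/24$. Therefore,
\begin{equation}
\|\varphi*d\|_2^2\ge\|d\|_2^2-\frac{\tau^2}{24}\|\dot d\|_2^2 .
\end{equation}
By convexity, each interval contributes at most $(\ell/4)\sum_k|(\mathsf Dv)_k|^2$ to $\|\dot d\|_2^2$, and these contributions sum to less than 2.4. For $\tau\le0.45$, we find $\|\varphi*d\|_2^2>3.0043$. Equation~\eqref{eq:snrd} then gives $\SNR^2>69.76>8.35^2$.

The smoothed drive is $(i/J)[P_0(\partial_t)\varphi]*r^0$. The measures $\ddot\varphi$, $\dot\varphi$, and $\varphi$ have total variations $16/\tau^2$, $4/\tau$, and 1. Thus,
\begin{equation}
|\mathcal E|\le\frac{\sqrt{n_0}}{J}\left(\frac{16}{\tau^2}+\frac{4\times5.012}{\tau}+7.474\right).
\end{equation}
For $\tau=0.45$, the right side is below 154, which corresponds to $|\mathcal E|/2\pi\le1.54$~GHz.

\section{Fixed filters}\label{app:fixed}
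In this appendix, we derive the sum rule and the two bounds in Eq.~\eqref{eq:law}. We denote the Fourier transforms of $x$, $y$, and $z$ by $X$, $Y$, and $Z$, with the time origin moved to $T/2$. For several output ports, $|Z|$ is the Euclidean norm.

\subsection{Sum rule}
Equation~\eqref{eq:port} gives $Y=\Gamma X$ and $|X|^2=|Y|^2+|Z|^2$. The matrix determinant lemma gives
\begin{equation}
\Gamma(\omega)=\frac{\det(i\omega+A-\chi ee^\dagger)}{\det(i\omega+A+\chi ee^\dagger)} .
\end{equation}
For any complex $\lambda$,
\begin{equation}
\lim_{W\to\infty}\int_{-W}^{W}\ln\frac{|i\omega+\lambda|^2}{\omega^2}\,\frac{\dd\omega}{2\pi}=|\mathrm{Re}\,\lambda| .
\end{equation}
The left side of Eq.~\eqref{eq:sumrule} is therefore $\sum_j|\mathrm{Re}\,\lambda_j^+|-\sum_j|\mathrm{Re}\,\lambda_j^-|$, where $\lambda_j^\pm$ are the eigenvalues of $A\pm\chi ee^\dagger$. Passivity gives $\mathrm{Re}\,\lambda_j^+\ge0$, so the first sum equals $\mathrm{Re}\,\mathrm{tr}A+\chi$. The second sum is at least $\mathrm{Re}\,\mathrm{tr}A-\chi$. This proves Eq.~\eqref{eq:sumrule}, with equality if $\mathrm{Re}\,\lambda_j^-\ge0$ for all $j$.

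\subsection{Lower bound on $\epsilon$}
We use an inequality of the type known for the quasimomentum of periodic operators~\cite{kargaev}, and include a proof. Let $g\ge0$ be continuous and subharmonic on the complex plane, with $g(\omega)\le T|\mathrm{Im}\,\omega|+\mathrm{const}$. Then, for every real $\omega_0$,
\begin{equation}
g(\omega_0)^2\le\frac{2T}{\pi}I,\qquad I\equiv\int_{-\infty}^\infty g(\omega)\,\dd\omega .\label{eq:lemma}
\end{equation}

To prove this, take $\omega_0=0$ and slit the plane along the real rays $|\omega|\ge\alpha$. The function $\mathrm{Re}\sqrt{\alpha^2-\omega^2}$ is harmonic on the slit plane, vanishes on the slits, and is at least $|\mathrm{Im}\,\omega|$. Hence $g-T\,\mathrm{Re}\sqrt{\alpha^2-\omega^2}$ is subharmonic and bounded above there. By the extended maximum principle~\cite{ransford}, its value at the origin is at most its boundary average with respect to harmonic measure. That measure is the arcsine law in the variable $1/\omega$, so
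\begin{equation}
g(0)\le T\alpha+\int_{|\omega|>\alpha}\frac{\alpha\,g(\omega)\,\dd\omega}{\pi|\omega|\sqrt{\omega^2-\alpha^2}} .
\end{equation}
We average over $0<\alpha<W$ and use $\int_0^{|\omega|}\alpha\,\dd\alpha/\sqrt{\omega^2-\alpha^2}=|\omega|$. This gives $g(0)\le TW/2+I/(\pi W)$, and minimizing over $W$ proves Eq.~\eqref{eq:lemma}.

We apply this to $g=\ln(1+|Z|^2/\mu)$ with $\mu>0$. The hypotheses hold because the components of $Z$ are entire and $z$ is supported on an interval of length $T$. On the real axis, $1+|Z|^2/|Y|^2=|\Gamma|^{-2}$, and therefore
\begin{equation}
g\le\ln\frac{1}{|\Gamma|^2}+\ln\max\left(1,\frac{|Y|^2}{\mu}\right)\le\ln\frac{1}{|\Gamma|^2}+\frac{|Y|^2}{\mathrm e\mu},
\end{equation}
where $\mathrm e$ is Euler's number. The sum rule gives $I\le4\pi\chi+\nu$, with $\nu\equiv\int|Y|^2\dd\omega/(\mathrm e\mu)$. Equation~\eqref{eq:lemma} then gives $g\le G$ on the real axis, where
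\begin{equation}
G^2=G_0^2+\frac{2T\nu}{\pi},\qquad G_0\equiv\sqrt{8\chi T}.
\end{equation}
Since $|Z|^2/\mu=\mathrm e^g-1\le g\,\mathrm e^G/G$, we obtain
\begin{equation}
\frac1\epsilon=\frac{\int|Z|^2\dd\omega}{\int|Y|^2\dd\omega}\le\frac{\mathrm e^{G}}{G}\,\frac{4\pi\chi+\nu}{\mathrm e\,\nu}=\frac{G\,\mathrm e^{G-1}}{G^2-G_0^2}.
\end{equation}
Choosing $\mu$ such that $G=G_0+1$ gives $1/\epsilon\le\mathrm e^{G_0}$, which is the lower bound in Eq.~\eqref{eq:law}.

\subsection{Circuit synthesis}
Let $p$ and $m$ be coprime real polynomials, with $p$ monic, all zeros of $p$ real, and $\deg m<\deg p$. Suppose that
\begin{equation}
\int_{-\infty}^\infty\ln\left(1+\frac{m^2}{p^2}\right)\frac{\dd\omega}{2\pi}=2\chi .\label{eq:budget}
\end{equation}
We construct a circuit with $\deg p$ modes for which $|Z/Y|=|m/p|$, using the transversal form of coupled-resonator filters~\cite{cameron}.

The polynomial $p+im$ has no real zeros. Factor it as $Q_+\bar Q_-$, where $Q_\pm$ are monic with all zeros in the upper half-plane and the bar conjugates coefficients. Write $Q_\pm=\alpha_\pm-i\beta_\pm$ with real polynomials $\alpha_\pm$ and $\beta_\pm$. The Hermite--Biehler theorem~\cite{levin} gives
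\begin{equation}
\frac{\beta_\pm}{\alpha_\pm}=\sum_j\frac{k_{\pm,j}^2/2}{\omega-\omega_{\pm,j}},
\end{equation}
with real $k_{\pm,j}$ and $\omega_{\pm,j}$. A bank of modes with $H=-\mathrm{diag}(\omega_{\pm,j})$, coupled to one port by the vector $k_\pm$, therefore has reflection coefficient $\bar Q_\pm/Q_\pm=(p\mp im)/Q$, where $Q=Q_+Q_-$.

We couple both banks to two ports through the vectors
\begin{equation}
l_1=(k_+,k_-)/\sqrt2,\qquad l_2=(k_+,-k_-)/\sqrt2 .
\end{equation}
The reflection at the first port is half the sum of the two bank reflections, which is $p/Q$. The transmission is half their difference, with modulus $|m/Q|$. The zeros of $p$ are real, so the sum rule for the first port holds with equality, and Eq.~\eqref{eq:budget} gives $\|l_1\|^2=2\chi$. We now remove the first port, couple the qubit to the mode $e=l_1/\sqrt{2\chi}$, and set $L=l_2^{\mathsf T}$. By Eq.~\eqref{eq:port}, this reciprocal circuit has $\Gamma=p/Q$.

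Let $y$ be a pulse of duration $T$ whose transform is divisible by $p$. By the Paley--Wiener theorem, $Y/p$ is the transform of a pulse of the same duration. Choose $X=QY/p$. Since $Q$ is proportional to $\det(i\omega+A+\chi ee^\dagger)$, the transform of $\delta$ is a polynomial vector times $Y/p$. Thus $x$ and $\delta$ also have duration $T$.

It remains to produce the source $w=\sqrt{\chi/2}\,(x+y)$. We prescribe the mean field $\bar a=(a^0+a^1)/2=ie\,w/(2\chi)$, which is generated by the drive $b=\dot{\bar a}+A\bar a+i\chi e\rho/2$. All modes are then empty outside the pulse. Convolution with a smooth window makes $b$ smooth, with arbitrarily small changes in $T$ and $\epsilon$.

\subsection{Upper bound on $\epsilon$}
We choose $p$ and $m$ by displacing the zeros of a sinc function, as in Taylor's antenna patterns~\cite{taylor}. Let $\xi=\omega T/2\pi$ and
\begin{equation}
K=\left\lfloor\frac{\sqrt{2\chi T}}{\pi}-\frac12\right\rfloor,\qquad M=K^2 .
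\end{equation}
For $\chi T\ge31$, we have $K\ge2$. Define $Y=\sin(\pi\xi)/(\pi\xi)$ and
\begin{equation}
p=\prod_{j=1}^M(j^2-\xi^2),\qquad m=\Lambda\prod_{j=2}^M(j^2+K^2-\xi^2),
\end{equation}
with $\Lambda>0$. For the synthesis, we cancel any common factors and rescale both polynomials so that $p$ is monic in $\omega$. The circuit has at most $2M\le4\chi T/\pi^2$ modes. Equation~\eqref{eq:budget} becomes
\begin{equation}
\mathcal I(\Lambda)\equiv\int_{-\infty}^\infty\ln\left(1+\frac{m^2}{p^2}\right)\dd\xi=2\chi T .
\end{equation}

With $k^2=\xi^2-K^2$, the product formula for the sine gives $Ym/p=\Lambda\,\Phi(k)\,\Theta(\xi)$, where
\begin{equation}
\Phi(k)=\frac{\sin\pi k}{\pi k(1-k^2)},\qquad\Theta(\xi)=\prod_{j>M}\frac{j^2-\xi^2}{j^2+K^2-\xi^2}.
\end{equation}
For $|\xi|\le M+1$, we have $0\le\Theta\le1$. The representation $\Phi(k)=\int_{-1/2}^{1/2}2\cos^2(\pi t)\,\mathrm e^{2\pi ikt}\dd t$ shows that $|\Phi|\le\mathrm e^{\pi|\mathrm{Im}\,k|}$. We also use the standard integral
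\begin{equation}
\int_0^1\ln\left(1+\frac{\gamma^2}{\sin^2\pi\xi}\right)\dd\xi=2\,\mathrm{arsinh}\,\gamma\le2\gamma .\label{eq:arsinh}
\end{equation}

We first bound $\mathcal I$ at $\Lambda_0=1/(2\pi K)$. For $|\xi|\le2K$, we have $|m/p|\le\mathrm e^{\pi|\mathrm{Im}\,k|}/|\sin\pi\xi|$. This range contributes at most
\begin{equation}
2\pi\!\int_{-K}^K\!\!\sqrt{K^2-\xi^2}\,\dd\xi+8K\,\mathrm{arsinh}\,1\le\pi^2K^2+7.1K .
\end{equation}
For $2K\le|\xi|\le M+1$, we have $k^2\ge3\xi^2/4$ and $k^2-1\ge\xi^2/2$, so
\begin{equation}
\left|\frac mp\right|\le\frac{3\Lambda_0}{\xi^2|\sin\pi\xi|}.
\end{equation}
The same bound holds for $|\xi|>M+1$. There, every factor $(\xi^2-j^2-K^2)/(\xi^2-j^2)$ with $j\le M$ lies in $[0,1]$, which gives $|m/p|\le\Lambda_0/(\xi^2-1)$. By Eq.~\eqref{eq:arsinh}, the range $|\xi|\ge2K$ contributes at most $12\Lambda_0\sum_{j\ge2K}j^{-2}<1$. In total,
\begin{equation}
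\mathcal I(\Lambda_0)\le\pi^2K^2+8K\le\pi^2(K+\tfrac12)^2\le2\chi T .
\end{equation}
The function $\mathcal I$ is continuous, increasing, and unbounded. Equation~\eqref{eq:budget} therefore holds for some $\Lambda\ge\Lambda_0$.

We finally bound the signal from below. For $|\xi|\le1/2$,
\begin{equation}
\frac1\Theta\le\exp\left(\sum_{j>M}\frac{K^2}{j^2-1/4}\right)=\exp\left(\frac{K^2}{M+1/2}\right)<\mathrm e .
\end{equation}
In this range, $k$ is imaginary with $K-1/2\le|k|\le K$, so $\Phi\ge C_1\mathrm e^{\pi K}/K^3$ for an absolute constant $C_1>0$. Since $\int Y^2\dd\xi=1$ and $|Z|=\Lambda|\Phi\Theta|$, it follows that $\epsilon\le C_2K^8\mathrm e^{-2\pi K}$ for an absolute constant $C_2$. Inserting $K^2\le2\chi T/\pi^2$ and $2\pi K\ge\sqrt{8\chi T}-3\pi$ gives the upper bound in Eq.~\eqref{eq:law}.

\end{document}
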